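\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lag}{Lag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Metasurfaces with arbitrary targets]{Metasurfaces with arbitrary targets:\\ solvability and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a metalens, flat or curved, can refract radiation into a near field target with a prescribed distribution of energy. For a rectifiable target, a solution exists for every distribution if and only if each target point is visible from almost every point of the lens. Rectifiability cannot be dropped. For any compact target the phase is unique up to a constant, and we find the optimal H\"older exponents for its dependence on the distribution, in every Wasserstein distance.
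\end{abstract}
\maketitle

\section{Introduction}

A metalens is a thin surface covered with small scatterers, which add a prescribed phase to the light crossing it. In geometric optics it is modeled by a surface $\Gamma$ and a function $\phi$, the phase discontinuity, whose tangential gradient deflects the rays. Suppose a point source illuminates $\Omega\subset\Gamma$ with density $\rho$, and a measure $\mu$ of the same mass is given on a compact target $T\subset\R^3$. Guti\'errez, Huang, M\'erigot and Thibert \cite{GHMT} asked when there is a phase that sends exactly the energy $\mu(E)$ into each $E\subset T$. They proved existence and uniqueness when $\Gamma$ is a plane, $\mu$ is a finite sum of Dirac masses, and no two points of $T$ are aligned with a point of $\Omega$. Altiner and Guti\'errez \cite{AG} treated curved lenses and densities on a planar target, under a twist condition. Both hypotheses prevent a ray from meeting the target twice.

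Our first result, Theorem \ref{thm:main}, allows rays to do so, and applies to curved lenses and arbitrary measures. If a ray may share its energy among the target points on it, the problem always has a unique solution. If $T$ is rectifiable, the original problem is solvable for every $\mu$ \emph{if and only if} each point of $T$ is visible from almost every point of the lens. In particular, no alignment condition is needed when $T$ has zero area. The criterion is false for some nonrectifiable targets of finite area.

Our second result, Theorem \ref{thm:stab}, makes uniqueness quantitative. For two distributions at Wasserstein distance $W_p$, the refracted directions $\m_i$ and the normalized phases $\phi_i$ satisfy
\begin{gather*}
\|\m_1-\m_0\|_{L^q}\le CW_1^{1/(2q)},\qquad \|\phi_1-\phi_0\|_{L^2}\le CW_1^{1/2},\\
\|\phi_1-\phi_0\|_{L^\infty}\le CW_p^{\min\{1/2,\;p/(p+2)\}},
\end{gather*}
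with an extra logarithm in the last bound when $p=2$. All the exponents are optimal, already for a uniformly lit square and finite targets. The first two remain optimal when $W_1$ is replaced by $W_\infty$ (Theorem \ref{thm:sharp}).

We mention the related work in optimal transport. Splitting of mass for costs without twist appears in \cite{GM}, and our proof that the plan is unique uses the graph and antigraph decomposition of \cite{CMN}. The Lipschitz estimate for ray directions is classical in Monge's problem \cite{CFM}. Ford \cite{F1} proves uniqueness of potentials for rectifiably connected supports. We need only connectedness, thanks to a Sard argument of a kind familiar from weak KAM theory \cite{FFR}.

For the quadratic cost, the exponent $1/2$ for potentials is due to Delalande and M\'erigot \cite{DM}; see \cite{MT,KLM} for other costs. The sharp exponent $1/4$ for maps in $L^2$ is due to M\'erigot \cite{M}, with extensions in \cite{F2}. Our first two estimates adapt M\'erigot's argument. The new parts are the uniform estimate, which combines a truncated form of that argument with a De Giorgi iteration, and the lower bounds. For the quadratic cost and a uniform source on a convex body, it was recently shown that the exponents improve to $1$ and $1/3$ in the distance $W_2$ \cite{O,LM}. Theorem \ref{thm:sharp} shows that no such improvement holds for metalenses.

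The paper is organized as follows. Section \ref{sec:2} formulates the problem and proves the existence and uniqueness results. Section \ref{sec:3} contains the stability estimates, and Section \ref{sec:4} the examples showing that they are sharp. Section \ref{sec:5} covers other incident fields and lists what remains open.

\section{Refraction into an arbitrary near field target}\label{sec:2}

\subsection{The lens and the target}
Let $\Gamma$ be the graph of $u\in C^2(\R^2)$, with upward unit normal $\nu$. We identify $X=X(x)=(x,u(x))$ with $x\in\R^2$. The source is at the origin, below $\Gamma$, and both refractive indices equal one. The illumination $\rho$ is an absolutely continuous probability measure, identified with its density, whose support $\Omega\subset\Gamma$ is compact and connected.

The target $T\subset\R^3$ is compact and nonempty. Writing $]X,Y[$ for an open segment, we assume throughout that rays aimed at $T$ cross the lens and do not return to it:
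\begin{equation}\label{eq:H}
(Y-X)\cdot\nu(X)>0\quad\text{and}\quad ]X,Y[\,\cap\,\Omega=\emptyset\qquad\text{for all }X\in\Omega,\ Y\in T.
\end{equation}
For a flat lens this says only that $T$ lies above it.

The generalized Snell law states that the tangential gradient of $\phi$ equals the tangential part of $X/|X|-\m$, where $\m$ is the refracted direction. Hence the phase $c(\cdot,Y)$, where $c(X,Y)=|X|+|X-Y|$, focuses all rays at $Y$.

\subsection{Formulation of the problem}
The first definition is taken from \cite{GHMT}.

\begin{definition}[Admissible phases and solutions]
For $\phi:\Omega\to\R$ and $X\in\Omega$, let $\cN_\phi(X)$ be the set of $Y\in T$ such that $\phi-c(\cdot,Y)$ attains its maximum over $\Omega$ at $X$. The phase $\phi$ is \emph{admissible} if $\cN_\phi(X)\neq\emptyset$ for all $X\in\Omega$. Let $\cT_\phi(E)=\{X:\cN_\phi(X)\cap E\ne\emptyset\}$. Given a probability measure $\mu$ on $T$, a \emph{solution} is an admissible phase such that
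\begin{equation}\label{eq:P}
\rho(\cT_\phi(E))=\mu(E)\qquad\text{for every Borel set }E\subset T.
\end{equation}
\end{definition}

\begin{definition}[Relaxed solutions]
A \emph{relaxed solution} is a pair $(\phi,\gamma)$, where $\phi$ is admissible and $\gamma$ is a measure with marginals $\rho$ and $\mu$ carried by $\cG_\phi=\{(X,Y):Y\in\cN_\phi(X)\}$.
\end{definition}

A relaxed solution remains one when the target is enlarged.

\begin{definition}[Visibility]
A point $F\in T$ is \emph{hidden} from $X\in\Omega$ if $]X,F[$ meets $T$. The visibility condition is
\begin{equation}\label{eq:V}
\rho(\{X\in\Omega: F\text{ is hidden from }X\})=0\qquad\text{for every }F\in T.\tag{V}
\end{equation}
We denote by $T^*$ the set of points of $T$ that lie on some segment $]X,F[$ with $X\in\Omega$ and $F\in T$.
\end{definition}

We call a set \emph{rectifiable} if countably many $C^1$ surfaces cover it up to an $\cH^2$-null set. If $T$ is rectifiable, so is $T^*$.

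\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] Every probability measure $\mu$ on $T$ has a relaxed solution $(\phi_\mu,\gamma_\mu)$. The plan is unique, and the phase is unique up to an additive constant. Problem \eqref{eq:P} is solvable if and only if $\cN_{\phi_\mu}$ is single valued $\rho$-a.e., and its solutions are then the functions $\phi_\mu+\mathrm{const}$.
\item[(ii)] If $T^*$ is rectifiable and \eqref{eq:V} holds, then \eqref{eq:P} is solvable for every $\mu$.
\item[(iii)] If \eqref{eq:V} fails, there is $\mu$ such that $\gamma_\mu$ is not induced by a map. For this $\mu$, \eqref{eq:P} has no solution, even if $T$ is replaced by $\spt\mu$.
\item[(iv)] There are a flat lens and a target with $\cH^2(T)<\infty$ for which \eqref{eq:V} holds and \eqref{eq:P} has no solution for some $\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:null}
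If $\cH^2(T^*)=0$, then \eqref{eq:P} has a solution for every $\mu$, unique up to a constant. In particular, let $T$ consist of any distinct points $Y_1,\dots,Y_N$, and let $\mu$ give positive mass to each. Then for each $b_1$ there are unique $b_2,\dots,b_N$ such that $\min_i\{c(\cdot,Y_i)+b_i\}$ solves \eqref{eq:P}.
\end{corollary}

The nonalignment hypothesis of \cite{GHMT} implies $T^*=\emptyset$, so the corollary contains their existence and uniqueness theorem. It also covers all curves and all targets of Hausdorff dimension less than two. On the other hand, a disc that screens one further target point from an open part of the lens violates \eqref{eq:V}.

\subsection{Existence of solutions}
To an admissible phase $\phi$ we associate
\[
v(X)=\phi(X)-|X|,\qquad b(Z)=\max_{X\in\Omega}\,\{v(X)-|X-Z|\}\quad(Z\in\R^3).
\]
Both functions are $1$-Lipschitz. Moreover,
\begin{equation}\label{eq:dual}
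v(X)\le|X-Y|+b(Y)\quad\text{on }\Omega\times T,\quad\text{with equality exactly on }\cG_\phi .
\end{equation}
In particular $\cG_\phi$ is compact.

It is convenient to extend $v$ to the plane. Fix $\chi\in C_c^\infty(\R^2)$ equal to one near $\Omega$, with $X(x)\notin T$ on $\spt\chi$, and put $\ell(x,Y)=\chi(x)|X(x)-Y|$. Let $K$ bound the gradient and the Hessian of $\ell$ in $x$. Set
\[
v(x)=\min_{Y\in T}\{\ell(x,Y)+b(Y)\},\qquad x\in\R^2 .
\]
This extension belongs to the class $\cK$ of $K$-Lipschitz functions $w$ such that $K|x|^2/2-w$ is convex. The class is closed under minima and under addition of constants.

Suppose $v$ is differentiable at $x\in\Omega$, let $Y\in\cN_\phi(x)$, and put $\m=(Y-X)/|Y-X|$. Then
\begin{equation}\label{eq:snell}
\nabla v(x)=\nabla_x\ell(x,Y)=-(\m\cdot\partial_1X,\ \m\cdot\partial_2X).
\end{equation}
By \eqref{eq:H} and compactness, $\m\cdot\nu$ is bounded below by a positive constant. So \eqref{eq:snell} determines $\m=\m_\phi(x)$ as a Lipschitz function of $\nabla v(x)$, uniformly in $x$. Thus, \emph{for almost every $X$, the set $\cN_\phi(X)$ lies on one half-line issuing from $X$.}

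For $\tau>0$, let $A_\tau$ be the compact set of points that lie on a segment $[X,Y]$ with $(X,Y)\in\cG_\phi$, at distance at least $\tau$ from both ends. Let $A=\bigcup_{\tau>0}A_\tau$.

\begin{lemma}\label{lm:rays}
Let $Y\in\cN_\phi(X)$ and $Z\in[X,Y]$.
\begin{enumerate}
\item[(a)] $b(Z)=v(X)-|X-Z|=b(Y)+|Z-Y|$. In particular, $Z\in\cN_\phi(X)$ if $Z\in T$.
\item[(b)] If $Z\in\,]X,Y[$, the maximum defining $b(Z)$ is attained only at $X$. We write $X=P(Z)$.
\item[(c)] The map $P:A\to\Omega$ is Lipschitz on each $A_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v(X)-|X-Z|\le b(Z)\le b(Y)+|Z-Y|$, and the two extremes are equal by \eqref{eq:dual}. This gives (a).

If the maximum is also attained at $X'$, then
\[
|X'-Z|+|Z-Y|+b(Y)=v(X')\le|X'-Y|+b(Y),
\]
so $Z\in[X',Y]$. Hence $X$ and $X'$ lie on the same half-line from $Y$, and \eqref{eq:H} forces $X'=X$. This proves (b). Being a unique maximizer, $P$ is continuous.

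For (c), let $Z_1,Z_2\in A_\tau$ and write $X_i=P(Z_i)=Z_i-r_i\m_i$ with $r_i>0$, $|\m_i|=1$. By (a), $b(Z_i\mp\tau\m_i)=b(Z_i)\pm\tau$. Since $b$ is $1$-Lipschitz,
\[
2\tau\pm\big(b(Z_1)-b(Z_2)\big)\le|Z_1-Z_2\mp\tau(\m_1+\m_2)|.
\]
Adding these two inequalities and using the parallelogram law gives $4\tau^2\le|Z_1-Z_2|^2+\tau^2|\m_1+\m_2|^2$, that is, $\tau|\m_1-\m_2|\le|Z_1-Z_2|$. Now
\[
X_1-X_2=Z_1-Z_2-r_1(\m_1-\m_2)-(r_1-r_2)\m_2,
\]
so $X_1-X_2$ is within $C_\tau|Z_1-Z_2|$ of the line $\R\m_2$. By \eqref{eq:H}, short chords of $\Gamma$ starting at $X_2$ make an angle bounded below with this line. As $P$ is uniformly continuous on $A_\tau$, we get $|X_1-X_2|\le C_\tau'|Z_1-Z_2|$ whenever $|Z_1-Z_2|$ is small. Since $\Omega$ is bounded, (c) follows.
\end{proof}

Relaxed solutions exist by Kantorovich duality \cite[Theorem 5.10]{V}. Indeed, $c$ is continuous on the compact set $\Omega\times T$. So there are a plan $\gamma$ with marginals $\rho,\mu$ and a function $\psi\in C(T)$ such that $\phi=\min_{Y\in T}\{c(\cdot,Y)+\psi(Y)\}$ satisfies $\phi(X)=c(X,Y)+\psi(Y)$ for $\gamma$-a.e. $(X,Y)$.

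\begin{lemma}\label{lm:sv}
An admissible phase $\phi$ solves \eqref{eq:P} if and only if it is the phase of a relaxed solution for $\mu$ and $\cN_\phi$ is single valued $\rho$-a.e.
\end{lemma}

\begin{proof}
If \eqref{eq:P} holds, additivity of $\mu$ shows that $\rho(\cT_\phi(E)\cap\cT_\phi(E'))=0$ for disjoint compact $E,E'\subset T$. Countably many such pairs separate the points of $T$, so $\cN_\phi$ is single valued $\rho$-a.e.

Whenever $\cN_\phi$ is single valued $\rho$-a.e., it agrees $\rho$-a.e. with a Borel map $t$, because its graph is compact. Then \eqref{eq:P} says that $t_\#\rho=\mu$. Also, $(\mathrm{id},t)_\#\rho$ is the only measure on $\cG_\phi$ with first marginal $\rho$. Both implications follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\phi$ be admissible, and suppose that $\cN_\phi$ is multivalued on a set of positive $\rho$-measure. By Lemma \ref{lm:sv}, it suffices to show that \eqref{eq:V} fails.

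{\bf Step 1.} For almost every $X$ in that set, $\cN_\phi(X)$ has two points on one half-line from $X$, and the nearer one belongs to $T\cap A$. Hence
\begin{equation}\label{eq:pos}
\rho(P(T\cap A_\tau))>0\qquad\text{for some }\tau>0 .
\end{equation}
We have $T\cap A_\tau\subset T^*$, and Lipschitz maps preserve $\cH^2$-null sets. So there is a $C^1$ surface $\Sigma$ such that $B=T\cap A_\tau\cap\Sigma$ satisfies $\rho(P(B))>0$.

Extend $P|_B$ to a Lipschitz map $\bar P:\Sigma\to\R^2$. Almost every point of $B$ is a density point of $B$ in $\Sigma$ and a point of differentiability of $\bar P$. By the area formula, the points where $d\bar P$ is singular have a null image. We can therefore choose $Z\in B$ such that:
\begin{itemize}
\item $Z$ is a density point of $B$ in $\Sigma$;
\item $d\bar P(Z)$ exists and is invertible;
\item $X=P(Z)$ is a density point of $\{\rho>0\}$.
\end{itemize}
Take $F\in\cN_\phi(X)$ with $Z\in[X,F]$ at distance at least $\tau$ from both ends. Let $\m$ be the direction of this segment.

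{\bf Step 2.} The vector $\m$ is not tangent to $\Sigma$ at $Z$. Otherwise, by density, there are $s_l\downarrow0$ and $Z_l\in B$ with $Z_l=Z+s_l\m+o(s_l)$. For large $l$ we have $Z+s_l\m\in A_{\tau/2}$ and $P(Z+s_l\m)=X$. Lemma \ref{lm:rays}(c) then gives $P(Z_l)-P(Z)=o(s_l)$. So $d\bar P(Z)\m=0$, a contradiction.

{\bf Step 3.} The segment $[X,F]$ is thus transversal to $\Sigma$ at $Z$ and to $\Gamma$ at $X$. Central projection from $F$ is therefore a $C^1$ diffeomorphism from a neighborhood of $Z$ in $\Sigma$ onto a neighborhood of $X$ in $\Gamma$. The image of $B$ has density one at $X$, so it meets $\{\rho>0\}$ in a set of positive area. The point $F$ is hidden from the points of this set near $X$. Hence \eqref{eq:V} fails.
\end{proof}

\subsection{Uniqueness of solutions}
Let $(\phi_i,\gamma_i)$ be relaxed solutions for measures $\mu_i$, $i=0,1$. Denote the associated objects by $v_i,b_i,\cG_i,\m_i$, and put
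\[
f=v_1-v_0,\qquad \beta=b_1-b_0 .
\]
On $\Omega$ we have $f=\phi_1-\phi_0$. By \eqref{eq:dual},
\begin{equation}\label{eq:cmp}
f(X)\le\beta(Y)\ \text{ on }\cG_0,\qquad f(X)\ge\beta(Y)\ \text{ on }\cG_1 .
\end{equation}
At a point of $\cG_1$, equality holds only if the point also lies in $\cG_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
In view of the previous subsection, only uniqueness remains. Let $\mu_0=\mu_1=\mu$. Integrating \eqref{eq:cmp} against $\gamma_0$ and $\gamma_1$ gives $\int f\,d\rho\le\int\beta\,d\mu\le\int f\,d\rho$. So $\gamma_1$ is carried by $\cG_0\cap\cG_1$.

\emph{The plan.} Define $A$ and $P$ using $\phi_0$, and let $\gamma$ be any plan with marginals $\rho,\mu$ carried by $\cG_0$. By Lemma \ref{lm:rays}(b), the restriction of $\gamma$ to $\Omega\times A$ is $(P,\mathrm{id})_\#(\mu|_A)$. The rest of $\gamma$ therefore has first marginal $\rho-P_\#(\mu|_A)$. For almost every $X$, all points of $\cN_{\phi_0}(X)$ except the one farthest from $X$ belong to $A$. So the rest of $\gamma$ is carried by the graph of the farthest point map, and is determined by its first marginal. Hence $\gamma_0=\gamma_1$.

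\emph{The phase.} The projection of the compact set $\cG_0\cap\cG_1$ has full $\rho$-measure, so it equals $\Omega$. Given $x\in\Omega$, choose $Y$ with $(x,Y)\in\cG_0\cap\cG_1$. Then $\xi=Kx-\nabla_x\ell(x,Y)$ is a subgradient at $x$ of both convex functions $U_i=K|\cdot|^2/2-v_i$. The Moreau envelopes
\[
M_i(z)=\min_{y\in\R^2}\{U_i(y)+|z-y|^2/2\}
\]
are $C^{1,1}$, and they satisfy $M_i(x+\xi)=U_i(x)+|\xi|^2/2$ and $\nabla M_i(x+\xi)=\xi$. Thus $f(x)$ is a critical value of $M_0-M_1$.

By Bates' version of Sard's theorem \cite{B}, the critical values of a $C^{1,1}$ function $\R^2\to\R$ form a null set. So $f(\Omega)$ is a connected null subset of $\R$, that is, a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
If $\cH^2(T^*)=0$, then \eqref{eq:pos} is impossible. So every $\cN_\phi$ is single valued almost everywhere, and Theorem \ref{thm:main}(i) applies.

For finite $T$, every admissible phase equals $\min_i\{c(\cdot,Y_i)+b(Y_i)\}$. Suppose a solution is written as $\min_i\{c(\cdot,Y_i)+b_i\}$. For each $i$ there is $X$ with $\cN_\phi(X)=\{Y_i\}$. At $X$ the minimum must be attained by the index $i$, so $b_i=b(Y_i)$. The $b_i$ are thus determined up to a common constant.
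\end{proof}

\subsection{Targets without solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $F$ be hidden from a set of positive $\rho$-measure, and let $t(X)$ be the point of $T\cap[X,F]$ nearest to $X$. The phase $\phi=c(\cdot,F)$ is admissible. By Lemma \ref{lm:rays}(a), both $F$ and $t(X)$ belong to $\cN_\phi(X)$. So
\[
\gamma=\tfrac12(\mathrm{id},t)_\#\rho+\tfrac12\,\rho\otimes\delta_F
\]
is carried by $\cG_\phi$, and it equals $\gamma_\mu$ for its second marginal $\mu$. It is not induced by a map. By Lemma \ref{lm:sv} and uniqueness, there is no solution for the target $T$ or for the target $\spt\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $E=\{\sum_{k\ge1}a_k4^{-k}:a_k\in\{0,3\}\}$. Simon and Solomyak \cite{SS} proved that the radial projection of the four corner set $E\times E$ from \emph{every} point of the plane has zero length. The same then holds for its affine image
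\[
\Theta=\{(s+2t,\,1+t):s,t\in E\}.
\]
By base $4$ expansion, the first coordinate maps $\Theta$ onto $[0,3]$. Translate the lens to height zero, let $\rho$ be uniform on $\Omega=[0,3]\times[0,1]\times\{0\}$, and set
\[
T=\{Y:\ (y_1,y_3)\in\Theta\cup(\Theta+(0,2)),\ 0\le y_2\le1\}.
\]
This set is covered by $O(16^n)$ cubes of side $4^{-n}$, so $\cH^2(T)<\infty$.

If $F$ is hidden from $X$, the planar line through $(F_1,F_3)$ and $(x_1,0)$ meets one of the copies of $\Theta$ away from $(F_1,F_3)$. For fixed $F$ this happens only for a null set of $x_1$. So \eqref{eq:V} holds.

However, $|X-Y|-y_3\ge0$, with equality exactly when $Y$ is vertically above $X$. Hence the phase with $v\equiv0$ is admissible. The set $\cN_\phi(X)$ contains the lowest point $t(X)$ of $T$ above $X$, and also $t(X)+2e_3$. Sending half of the energy to each gives a relaxed solution whose plan is not induced by a map. By (i), its second marginal admits no solution.
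\end{proof}

\section{Dependence on the refracted distribution}\label{sec:3}

We keep the notation of \eqref{eq:cmp}. For $1\le p\le\infty$, let $W_p=W_p(\mu_0,\mu_1)$ be the least value of $\|Y_0-Y_1\|_{L^p(\pi)}$ over couplings $\pi$ of $\mu_0$ and $\mu_1$. Constants may depend on $\Gamma,\Omega,T,p$ and the bounds on $\rho$, but not on $\mu_0,\mu_1$. Neither \eqref{eq:V} nor rectifiability is assumed.

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:H} and $\rho\in L^\infty$. Then
\begin{equation}\label{eq:a}
\|\m_1-\m_0\|_{L^q(\rho)}\le CW_1^{1/(2q)},\qquad 1\le q<\infty .
\end{equation}
Assume also that $\Omega$ is the closure of a Lipschitz domain and that $\rho$ is bounded below on $\Omega$ by a positive constant. Normalize the phases so that $0$ is a median of $\phi_1-\phi_0$ for Lebesgue measure on $\Omega$. Then
\begin{align}
\|\phi_1-\phi_0\|_{L^2(\Omega)}&\le CW_1^{1/2},\label{eq:b}\\
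\|\phi_1-\phi_0\|_{L^\infty(\Omega)}&\le C\begin{cases}W_p^{p/(p+2)},&1\le p<2,\\ W_2^{1/2}\log(2+1/W_2),&p=2,\\ W_p^{1/2},&2<p\le\infty.\end{cases}\label{eq:c}
\end{align}
\end{theorem}

\begin{remark}[Numerical error]
Each iterate of the damped Newton algorithm in \cite{GHMT} is the exact solution for the distribution that it refracts. Theorem \ref{thm:stab} therefore bounds its error in terms of the residual and the discretization error, with constants independent of the number of target points.
\end{remark}

\subsection{An estimate on level sets}
For $w\in\cK$ and $r>0$, define the nonnegative function
\[
\Lambda_rw(x)=\sum_{k=1}^2\big(Kr^2+2w(x)-w(x+re_k)-w(x-re_k)\big).
\]

\begin{lemma}\label{lm:second}
Let $w\in\cK$ and $r>0$.
\begin{enumerate}
\item[(a)] If $G\ge0$ is Lipschitz with compact support, then $\int G\,\Lambda_rw\,dx\le Cr^2\|G\|_{W^{1,1}}$.
\item[(b)] Suppose $w$ is differentiable at $x$ and $w\le\ell(\cdot,Y)+a$ on $\R^2$. Put $e=\ell(x,Y)+a-w(x)$. Then
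\[
r\,|\nabla w(x)-\nabla_x\ell(x,Y)|\le\Lambda_rw(x)+2e .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a change of variables, the $k$th term in (a) equals
\[
Kr^2\int G\,dx+\int\big(G(x+re_k)-G(x)\big)\big(w(x+re_k)-w(x)\big)\,dx .
\]
This is at most $Kr^2(\|G\|_{L^1}+\|\nabla G\|_{L^1})$.

For (b), let $\sigma=\pm1$ and add the inequalities
\begin{align*}
w(x+\sigma re_k)&\le w(x)+e+\sigma r\,\partial_k\ell(x,Y)+Kr^2/2,\\
w(x-\sigma re_k)&\le w(x)-\sigma r\,\partial_kw(x)+Kr^2/2 .
\end{align*}
Choosing $\sigma$ suitably, we bound $r|\partial_kw(x)-\partial_k\ell(x,Y)|$ by $e$ plus the $k$th term of $\Lambda_rw(x)$. Now sum over $k$.
\end{proof}

\begin{lemma}\label{lm:level}
For $s\in\R$, let $w_s=\min\{v_1,v_0+s\}\in\cK$ and $D_s=\int(\beta-s)_+\,d(\mu_0-\mu_1)$. Then for all $r>0$,
\[
r\int_{\{f>s\}}|\nabla f|\,d\rho\le\int_{\{f>s\}}\Lambda_rw_s\,d\rho+2D_s .
\]
\end{lemma}

\begin{proof}
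Let $(x,Y)\in\cG_1$ with $f(x)>s$, and suppose $v_0,v_1$ are differentiable at $x$. Near $x$ we have $w_s=v_0+s$. By \eqref{eq:snell}, $\nabla_x\ell(x,Y)=\nabla v_1(x)$. Apply Lemma \ref{lm:second}(b) to $w_s$ with $a=\min\{b_1(Y),b_0(Y)+s\}$. This gives $r|\nabla f(x)|\le\Lambda_rw_s(x)+2e$, where
\[
e=(f(x)-s)_+-(\beta(Y)-s)_+ .
\]
By \eqref{eq:cmp}, this expression is nonnegative on all of $\cG_1$. Also by \eqref{eq:cmp}, $\int(f-s)_+\,d\rho\le\int(\beta-s)_+\,d\mu_0$. Hence $\int e\,d\gamma_1\le D_s$, and integrating against $\gamma_1$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
By Theorem \ref{thm:main}(i) we may assume $W_1>0$.

{\bf Step 1. Integral estimates.} Since $\beta$ is $2$-Lipschitz, $D_s\le2W_1$. Use Lemma \ref{lm:level} with $s<\min_\Omega f$ and $r=W_1^{1/2}$, together with Lemma \ref{lm:second}(a) for a fixed $G\ge1_\Omega$. We get
\begin{equation}\label{eq:L1}
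\int|\nabla f|\,d\rho\le CW_1^{1/2}.
\end{equation}
Since $|\m_1-\m_0|\le\min\{2,C|\nabla f|\}$, this gives \eqref{eq:a}.

From now on we make the additional assumptions of the theorem. The Sobolev--Poincar\'e inequality in the plane states that
\begin{equation}\label{eq:SP}
\|g\|_{L^2(\Omega)}\le C\|\nabla g\|_{L^1(\Omega)}
\end{equation}
for Lipschitz $g$ vanishing on at least half of $\Omega$. Applying it to the positive and negative parts of $f$ gives \eqref{eq:b}.

{\bf Step 2. A recursive inequality.} Since $W_3\le W_\infty$, it suffices to prove \eqref{eq:c} for finite $p$. Put $\eps=W_p$. We may assume $\eps\le1$, because $f$ is $2K$-Lipschitz and vanishes somewhere in $\Omega$. Let $M=\max_\Omega f$, and for $s\ge0$ let
\[
I(s)=\int_{\Omega\cap\{f>s\}}|\nabla f|\,dx .
\]
By \eqref{eq:SP}, $\|(f-s)_+\|_{L^2(\Omega)}\le CI(s)$. Hence, for $k>0$,
\begin{equation}\label{eq:two}
\rho(\{f>s+k\})\le C\,(I(s)/k)^2,\qquad (M-s)_+^2\le CI(s).
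\end{equation}
The second bound holds because, when $s<M$, we have $f-s\ge(M-s)/2$ on a subset of $\Omega$ of area at least $c(M-s)^2$.

By Stein's extension theorem, $(f-s)_+|_\Omega$ extends to a compactly supported Lipschitz function $G\ge0$ with $\|G\|_{W^{1,1}}\le CI(s)$. On $\Omega\cap\{f>s+2k\}$ we have $G\ge2k$. So Lemmas \ref{lm:level} and \ref{lm:second}(a) give
\begin{equation}\label{eq:pre}
I(s+2k)\le C\,\frac rk\,I(s)+\frac Cr\,D_{s+2k}.
\end{equation}

To bound $D_{s+2k}$, let $\pi$ be an optimal coupling for $W_p$ and put $\delta=2|Y_0-Y_1|$. The difference $(\beta(Y_0)-s-2k)_+-(\beta(Y_1)-s-2k)_+$ is at most $\delta$. It can be positive only if $\beta(Y_1)>s+k$ or $\delta>k$. By \eqref{eq:cmp}, $\mu_1(\{\beta>s+k\})\le\rho(\{f>s+k\})$. H\"older's inequality and \eqref{eq:two} therefore yield
\[
D_{s+2k}\le C\eps\,(I(s)/k)^{2-2/p}+C\eps^pk^{1-p}.
\]
Taking $r$ to be a small fixed multiple of $k$ in \eqref{eq:pre}, we obtain
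\begin{equation}\label{eq:rec}
I(s+2k)\le\frac18I(s)+C\eps\,k^{-3+2/p}I(s)^{2-2/p}+C(\eps/k)^p .
\end{equation}

{\bf Step 3. Iteration.} By \eqref{eq:L1}, $I(0)\le J_0:=C\eps^{1/2}$. Define $J_j=2^{-j}J_0$ and
\[
k_j=L\big(\eps J_j^{1-2/p}\big)^{p/(3p-2)}+L\,\eps J_j^{-1/p},\qquad s_0=0,\quad s_{j+1}=s_j+2k_j .
\]
Suppose $I(s_j)\le J_j$. If $L$ is a large enough constant, each of the three terms in \eqref{eq:rec}, with $s=s_j$ and $k=k_j$, is at most $J_j/8$. By induction, $I(s_j)\le J_j$ for all $j$.

Let $\eta=\eps^{p/(p+2)}$, and let $N$ be the first index with $J_N\le\eta^2$. Then $N\le C\log(2+1/\eps)$, and \eqref{eq:two} gives
\[
M\le2\sum_{j<N}k_j+C\eta .
\]
For $j<N$ we have $J_j>\eta^2$. So the second terms of the $k_j$ sum to at most $C\eps\eta^{-2/p}=C\eta$. The first terms form a geometric sequence, and there are three cases.
\begin{itemize}
\item If $p<2$, it is increasing, and its sum is at most $C(\eps\eta^{2-4/p})^{p/(3p-2)}=C\eta$.
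\item If $p>2$, it is decreasing, and its sum is at most $C(\eps J_0^{1-2/p})^{p/(3p-2)}\le C\eps^{1/2}$. In this case $\eta\le\eps^{1/2}$.
\item If $p=2$, each of the $N$ terms equals $L\eps^{1/2}$, and $\eta=\eps^{1/2}$.
\end{itemize}
Thus $M$ is bounded by the right side of \eqref{eq:c}. Exchanging $\mu_0$ and $\mu_1$ gives the same bound for $\max_\Omega(-f)$. \qed

\section{Optimality of the exponents}\label{sec:4}

We translate the lens to height zero; this is harmless, since only $v$ enters the arguments. In this section $\Omega=[-1,1]^2\times\{0\}$ and $\rho\equiv1/4$. All measures are supported in the box $[-1,1]^2\times[1/65,1]$, which serves as the common target. We write $\phi_\pm$ and $\m_\pm$ for the phases and directions associated with $\mu_\pm$.

\begin{theorem}\label{thm:sharp}
There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all small $t>0$ there are measures $\mu_\pm$ with two atoms each such that
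\[
W_p(\mu_+,\mu_-)\le Ct^{1+2/p},\qquad \osc_\Omega(\phi_+-\phi_-)\ge ct .
\]
\item[(b)] For $\eps=1/n$ with $n$ large, there are finitely supported measures $\mu_\pm$ such that $W_\infty(\mu_+,\mu_-)\le\eps^2$ and
\[
\inf_{a\in\R}\|\phi_+-\phi_--a\|_{L^1(\Omega)}\ge c\eps,\qquad \rho(\{|\m_+-\m_-|\ge c\})\ge c\eps .
\]
\end{enumerate}
Consequently, no exponent in Theorem \ref{thm:stab} can be increased, even if $W_1$ is replaced by $W_\infty$ in \eqref{eq:a} and \eqref{eq:b}.
\end{theorem}

By Corollary \ref{cor:null}, these phases solve \eqref{eq:P} for the finite targets $\spt\mu_\pm$.

\subsection{Two target points}
Let $F=(0,0,1/2)$, $F_t=(t,0,1)$ and $g_t(X)=|X-F|-|X-F_t|$. The function $g_0$ is radial, with positive radial derivative away from the center. Its maximum $a$ on $\Omega$ is attained at the four corners. Define
\[
v_\pm=\min\{|X-F|,\ |X-F_{\pm t}|+a\}=|X-F|-(g_{\pm t}-a)_+ ,
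\]
and let $\mu_\pm$ be the refracted distributions on $\{F,F_{\pm t}\}$.

Since $|g_{\pm t}-g_0|\le t$, the cell $\{g_{\pm t}\ge a\}$ of $F_{\pm t}$ lies within distance $Ct$ of the corners. Its area is thus at most $Ct^2$, and by symmetry it is the same for both signs. Hence $W_p(\mu_+,\mu_-)\le2t(Ct^2)^{1/p}$.

At the corner $(1,1,0)$ we have $g_t\ge a+ct$ and $g_{-t}<a$. So $v_+-v_-\le-ct$ there, while $v_+=v_-$ at the center. This proves (a).

\subsection{Targets on two planes}
The idea for (b) is to use cells that are strips of width $\eps$. Moving their foci by $\eps^2$ tilts the interfaces by $\eps$. A second layer of target points, which does not move at all, can then pass a mass of order $\eps$ across every interface.

{\bf Step 1. The phases.} Let $0<\theta\le1/100$, to be fixed below. For $-n\le j<n$, put $t_j=(j+\frac12)\eps$, $\sigma_j=(-1)^j$ and
\[
F_j^\pm=(t_j,\ \pm\sigma_j\eps^2/8,\ 1),\qquad h_j^\pm(X)=|X-F_j^\pm|\pm\theta\eps t_j .
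\]
Let $F^\uparrow=(0,1,1)$ and $F^\downarrow=(0,-1,1)$, and define
\[
w_\pm=\min_jh_j^\pm,\qquad w_*=\min\{|X-F^\uparrow|,|X-F^\downarrow|\},\qquad v_\pm=\min\{w_\pm,w_*\}.
\]
The phases $\phi_\pm=|X|+v_\pm$ are admissible. Let $\Lag_j^\pm=\{h_j^\pm=v_\pm\}$. Together with the cells of $F^\uparrow$ and $F^\downarrow$, these sets partition $\Omega$ up to a null set.

For $|k|<n$, let $R=R_k^\pm(X)\in[1,3]$ be the mean of $|X-F_k^\pm|$ and $|X-F_{k-1}^\pm|$. Subtracting the squares of these two distances gives
\begin{equation}\label{eq:int}
h_{k-1}^\pm-h_k^\pm=\frac{\eps^2}{R}\Big(\frac{x_1}{\eps}-k\pm\Big(\frac{\sigma_kx_2}4-\theta R\Big)\Big).
\end{equation}
Since $|\sigma_kx_2/4-\theta R|<1/2$, the difference $h_{k-1}^\pm-h_k^\pm$ is positive for $x_1/\eps\ge k+\frac12$ and negative for $x_1/\eps\le k-\frac12$. So on the strip $|x_1/\eps-k|\le\frac12$ the minimum defining $w_\pm$ is attained only at $k-1$ or $k$, as decided by the sign of \eqref{eq:int}. On the two remaining half strips it is attained at the extreme index. In particular,
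\begin{equation}\label{eq:exp}
w_\pm=\sqrt{1+x_2^2}\pm\theta\eps x_1+O(\eps^2).
\end{equation}

The function $\Delta=\sqrt{1+x_2^2}-w_*$ is even in $x_2$ and vanishes on the curves $|x_2|=(1+x_1^2)/2$. Its derivative with respect to $|x_2|$ lies in $[1/2,1]$. Hence $\{|\Delta|\le\delta\}$ has area at most $C\delta$. Also, $v_\pm=w_\pm<w_*$ on $\{|x_2|\le3/8\}$ when $n$ is large.

{\bf Step 2. The imbalance of areas.} The reflection $x_1\mapsto-x_1$ exchanges $v_+$ and $v_-$. So the cell of $F^\uparrow$ has the same area for both signs, and so does the cell of $F^\downarrow$. Put
\[
a_k=\sum_{j<k}\big(|\Lag_j^+|-|\Lag_j^-|\big).
\]
Then $a_{-n}=a_n=0$.

Let $|k|<n$. By \eqref{eq:int} and \eqref{eq:exp}, the union $\bigcup_{j<k}\Lag_j^\pm$ differs from
\[
U_k^\pm=\{X\in\Omega:\ x_1/\eps-k<\mp\sigma_kx_2/4,\ \Delta<0\}
\]
by a set of area at most $C(\theta\eps+\eps^2)$, with $C$ absolute. The reflection $x_2\mapsto-x_2$ shows that $|U_k^+|=|U_k^-|$. We can therefore fix $\theta$ so small that $|a_k|\le\eps/256$ for all $k$ and all large $n$.

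{\bf Step 3. The second layer.} For $|k|<n$, set $(j_+,j_-,\omega)=(k-1,k,-1)$ if $a_k\ge0$, and $(j_+,j_-,\omega)=(k,k-1,1)$ otherwise. By \eqref{eq:int},
\[
Q_k=\big\{|x_1-k\eps|\le\eps/32,\ \ 1/4\le\omega\sigma_kx_2\le3/8\big\}\subset\Lag^+_{j_+}\cap\Lag^-_{j_-}.
\]
These rectangles are disjoint. The part of $Q_k$ where $|x_1-k\eps|\le\eps/64$ has area $\eps/256$, so it contains a Borel set $E_k^+$ of area $|a_k|$. Since $F^+_{j_+}-F^-_{j_-}=(\omega\eps,0,0)$, the translate
\[
E_k^-=E_k^++\tfrac1{64}\big(F^+_{j_+}-F^-_{j_-}\big)
\]
also lies in $Q_k$.

Define maps $S_\pm$ as follows. A point $X\in E_k^\pm$ is sent to $(64X+F^\pm_{j_\pm})/65$, at height $1/65$. Every other point is sent to the focus of its cell. By Lemma \ref{lm:rays}(a), $S_\pm(X)\in\cN_{\phi_\pm}(X)$. So $\phi_\pm$ is the relaxed phase for $\mu_\pm=(S_\pm)_\#\rho$.

By the definition of $E_k^-$, the measures $\mu_+$ and $\mu_-$ coincide on the lower plane. By Step 2 they agree at $F^\uparrow$ and $F^\downarrow$. Finally,
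\[
4\big(\mu_+(\{F_j^+\})-\mu_-(\{F_j^-\})\big)=|\Lag_j^+|-|\Lag_j^-|-a_{j+1}+a_j=0 .
\]
Hence $W_\infty(\mu_+,\mu_-)\le\max_j|F_j^+-F_j^-|=\eps^2/4$.

{\bf Step 4. The lower bounds.} On $\{|x_2|\le3/8\}$, formula \eqref{eq:exp} gives $\phi_+-\phi_-=2\theta\eps x_1+O(\eps^2)$. This proves the bound for the phases.

For the directions, consider the set
\[
\{1/2\le x_1\le3/4,\ \ x_2>0,\ \ |\Delta|\le\theta\eps/4\}.
\]
It has area at least $c\eps$, and on it $w_-<w_*<w_+$ by \eqref{eq:exp}. There $\m_+$ points to $F^\uparrow$, so its second component is nonnegative. The vector $\m_-$ points to some $F_j^-$, so its second component is at most $-1/6$. Thus $|\m_+-\m_-|\ge1/6$ on this set.

It remains to make the supports finite. Replace the common part of $\mu_\pm$ on the lower plane by a finitely supported measure of the same mass, moving no mass farther than $\eps^4$. The bound on $W_\infty(\mu_+,\mu_-)$ is unchanged. By \eqref{eq:a} and \eqref{eq:b}, the directions and the normalized phases change by $O(\eps^2)$ in $L^1$. Both lower bounds persist with a smaller $c$, which proves (b). \qed

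\begin{remark}[Planar targets]\label{rk:planar}
Instead of using a second layer, one may halve the density on a subset of each $Q_k$ of area $2|a_k|$ and renormalize. The masses of $F_j^+$ and $F_j^-$ then agree by the same computation. So (b) also holds for targets in a single plane, with a density that depends on $\eps$ but stays between two fixed positive constants.
\end{remark}

\section{Other incident fields and open questions}\label{sec:5}

The point source enters only through the term $|X|$ in the cost. Suppose the incident wave has a continuous optical path $S(X)$ on $\Omega$, as a collimated beam does, and the upper medium has refractive index $n_2$. Then the cost is $S(X)+n_2|X-Y|$. All the results and proofs hold with $v=(\phi-S)/n_2$.

Two questions about stability remain open. We do not know whether the logarithm in \eqref{eq:c} is needed when $p=2$. We also do not know the best exponents for $p>1$ when the target lies in one plane and the density is fixed and smooth, since Remark \ref{rk:planar} uses oscillating densities.

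\end{document}
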